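\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{outline}{Outline of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{The sharp Gevrey radius for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an optimal lower bound for the radius of $\frac1s$-Gevrey regularity of solutions of the Vlasov-Poisson system on $\T^d$ and $\R^d$. For $s\in(0,1)$ the radius at time $t$ is at least $\lambda_0L(t)^{-s}$, where $\lambda_0$ is the initial radius and $L$ measures the growth of the solutions of $\ddot y=\|\nabla F(t)\|_\infty y$. For every $d\geq2$ there is a global solution for which equality holds at all times. In the analytic case $s=1$ the same bound holds up to a polynomial factor. We also show that the radius decays at most exponentially for every solution in dimension one, and for every solution with bounded density in dimension two. Both rates are attained. In dimension three we obtain the unconditional bound $\exp(-Ct^{8+\delta})$ for large times, without compact support.
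\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical context}
This paper concerns the rate at which high regularity deteriorates under the \emph{Vlasov-Poisson system}
\begin{equation}\label{vp}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+F(t,x)\cdot\nabla_vf=0,\\
F=\pm\nabla G*\rho,\qquad \rho(t,x)=\int_{\R^d}f(t,x,v)\,dv,\\
f(0,x,v)=f_0(x,v).
\end{cases}
\end{equation}
Here $v\in\R^d$ and $x\in\Omega$, where $\Omega$ is $\R^d$ or $\T^d=(\R/2\pi\Z)^d$. The Green function satisfies $\Delta G=\delta_0$ on $\R^d$ and $\Delta G=\delta_0-(2\pi)^{-d}$ on $\T^d$. The sign $+$ is repulsive and the sign $-$ is attractive.

Global classical solutions were constructed by Ukai and Okabe \cite{UO} for $d=2$. For $d=3$ they are due to Pfaffelmoser \cite{Pf}, Lions and Perthame \cite{LP} and Schaeffer \cite{S} in the whole space, and to Batt and Rein \cite{BR} on the torus. Periodic data without compact support were treated in \cite{Pa} and \cite{CC}. The study of analytic solutions goes back to Benachour \cite{Be}. Bedrossian, Masmoudi and Mouhot observed in \cite{BMM} that analyticity persists as long as weighted Sobolev regularity does.

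Velozo Ruiz \cite{VR} made this persistence quantitative in all Gevrey classes, by adapting the Fourier method developed for the Euler equations in \cite{LO} and \cite{KV}. In the arXiv version of \cite{VR}, the Gevrey norm is at most doubly exponential in
\[
\int_0^t\big(1+\|F\|_{W^{1,\infty}}+\|\nabla_vf\|_{\infty,M}\big)\,d\tau,
\]
and the lower bound for the radius is triply exponential in this quantity. The published version uses the volume of the velocity support in place of $\nabla_vf$ and gives a doubly exponential decay of the radius. See the discussion by Dechicha \cite{De}, who extends the method to the Vlasov-Navier-Stokes system.

We replace these estimates by a single exponential, which involves only the \emph{square root} of $\|\nabla F\|_\infty$ and has the best possible constant. The proof measures all derivatives of $f$ in norms which follow the linearised characteristic flow.

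Several ingredients have precedents. Characteristics were used to study analyticity for the Euler equations in \cite{BBZ} and \cite{CKV}. The gain coming from the second order structure of Newton's equations is familiar from the uniqueness and stability theory of \eqref{vp}, see \cite{Mi} and \cite{Ia}. In dimensions one and two we write the singular part of $\nabla F$ as a derivative along characteristics, in the spirit of the Glassey-Strauss decomposition \cite{GS}. Our examples use BGK waves \cite{BGK}, a passive scalar as in the shear flows of \cite{BT}, and a hyperbolic point fixed by symmetry, as in the works of Denisov \cite{Den} on the Euler equations and of Tae \cite{Ta} on the Vlasov-Poisson system.

\subsection{The main results}
We fix $s\in(0,1]$ and an integer $M>d/2$. We write $z=(x,v)$, $D=-i\nabla_z$ and $\jp{\xi}=(1+|\xi|^2)^{1/2}$. The norms are those of \cite{VR}.

\begin{definition}[Gevrey norms and radius]
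For $\lambda>0$ and $\sigma\geq0$, set
\[
\|f\|_{\lambda,\sigma,M}^2:=\sum_{|\alpha|\leq M}\big\|\jp{D}^\sigma e^{\lambda\jp{D}^s}(v^\alpha f)\big\|_{L^2(\Omega\times\R^d)}^2 .
\]
The \emph{Gevrey radius} of a solution is $\lambda_*(t):=\sup\{\lambda:\|f(t)\|_{\lambda,0,M}<\infty\}$.
\end{definition}

Our standing assumption is
\begin{equation}\label{H}
f_0\geq0,\qquad f_0\in L^1,\qquad \|f_0\|_{\lambda_0,0,M}<\infty\quad\text{for some }\lambda_0>0 .
\end{equation}
Let $f$ be the corresponding smooth solution, with maximal time of existence $T_{\max}$. We set
\[
a(t):=\|\nabla F(t)\|_\infty,\qquad \cA(t):=\int_0^ta\,d\tau,\qquad P(t):=t+\cA(t).
\]
The central quantity is the Euclidean operator norm
\begin{equation}\label{hill}
L(t):=\|S(t)\|,\qquad\text{where}\qquad \dot S=\begin{pmatrix}0&a(t)\\1&0\end{pmatrix}S,\quad S(0)=I .
\end{equation}
Thus $S$ is the fundamental matrix of the scalar equation $\ddot y=a(t)y$.

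\begin{theorem}[Propagation of Gevrey regularity]\label{main}
Assume \eqref{H}, and let $0<\lambda_1<\lambda_0$ and $\sigma\geq0$. There is a constant $C$ such that, for all $t\in[0,T_{\max})$,
\begin{equation}\label{main1}
\|f(t)\|_{\lambda,\sigma,M}\leq C\,\frac{(1+P(t))^M}{\lambda^{\sigma/s}}\qquad\text{if}\qquad 0<\lambda\leq\frac{\lambda_1}{\big[L(t)(1+CP(t))^{2d+6}\big]^{s}} .
\end{equation}
If $s<1$, then in addition
\begin{equation}\label{main2}
\lambda_*(t)\geq\lambda_0L(t)^{-s}.
\end{equation}
Moreover,
\begin{equation}\label{main3}
L(t)\leq e\,(1+P(t))\exp\sqrt{t\cA(t)},
\end{equation}
and $T_{\max}$ can be finite only if $\cA(T_{\max})=\infty$.
\end{theorem}

Up to a polynomial factor in $P(t)$, the radius is therefore at least
\[
\exp\Big[-s\Big(t\int_0^t\|\nabla F\|_\infty\,d\tau\Big)^{1/2}\Big].
\]
The force field can be eliminated from the estimates. Let $\varrho(t):=1+\sup_{\tau\leq t}\|\rho(\tau)\|_\infty$ and
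\[
E(t):=\begin{cases}1+t,&d=1,\\ (1+t)\,\varrho(t)^{1/2},&d=2,\\ (1+t)^2\varrho(t),&d\geq3.\end{cases}
\]

\begin{theorem}[Bounds in terms of the density]\label{density}
Assume \eqref{H} and let $\sigma\geq0$. There is a constant $C$ such that, for all $t\in[0,T_{\max})$,
\[
\|f(t)\|_{\lambda,\sigma,M}\leq CE(t)^M\lambda^{-\sigma/s}\qquad\text{if}\qquad0<\lambda\leq e^{-CE(t)} .
\]
\end{theorem}

\begin{theorem}[Global solutions]\label{global}
Assume \eqref{H}. In each of the following cases, and for either sign, $T_{\max}=\infty$ and the stated bound holds for all $t\geq0$.
\begin{enumerate}
\item If $d=1$, then $\lambda_*(t)\geq\exp(-C(1+t))$.
\item If $\Omega=\T^2$ and $|v|^2f_0\in L^1$, then $\lambda_*(t)\geq\exp\big(-C(1+t)^2\sqrt{\log(2+t)}\big)$.
\item If $d=3$ and $|v|^kf_0\in L^1$ for some $k>3$, then for every $\delta>0$ we have $\lambda_*(t)\geq\exp(-C_\delta(1+t)^{8+\delta})$.
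\end{enumerate}
\end{theorem}

The last theorem gives upper bounds for the radius itself, and not only lower bounds for a norm.

\begin{theorem}[Optimality]\label{optimal}
Let $\Omega=\T^d$ and $s\in(0,1]$.
\begin{enumerate}
\item Let $d\geq2$, with either sign. There are $\lambda_0>0$ and a positive $f_0$ satisfying \eqref{H} such that the solution is global, $\rho$ is independent of time, $a\equiv\kappa^2>0$, and
\[
\lambda_*(t)\leq\lambda_0L(t)^{-s}\leq\lambda_0e^{-s\kappa t}\qquad\text{for all }t\geq0 .
\]
\item Let $d=1$, with the attractive sign. There is a positive $f_0$ satisfying \eqref{H} such that $\lambda_*(t)\leq Ce^{-3st/8}$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the solution in Theorem \ref{optimal}(1), inequality \eqref{main2} is an equality at all times when $s<1$. When $s=1$, the radius in \eqref{main1} is exact for this solution up to a polynomial in $t$. The exponential rates given by Theorem \ref{density} for $d=1$, and for $d=2$ with bounded density, are also attained.
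\end{remark}

\begin{remark}
We do not know whether the polynomial factor can be replaced by a constant when $s=1$, nor whether the radius of every solution decays at most exponentially when $d=2,3$. The rates in Theorem \ref{global}(2) and (3) are not claimed to be optimal. The new information in that theorem is the rates, since global existence follows from the works cited above.
\end{remark}

\begin{outline}
Section \ref{prelim} translates Gevrey norms into pointwise bounds. Section \ref{growth} contains the main estimate for the derivatives of $f$. Theorem \ref{main} is proved in Section \ref{secmain}, Theorems \ref{density} and \ref{global} in Section \ref{secglobal}, and Theorem \ref{optimal} in Section \ref{secopt}.
\end{outline}

\section{Preliminaries}\label{prelim}
Constants $C$ may depend on $d,s,M,\sigma,\lambda_0,\lambda_1$ and $f_0$. They never depend on time or on the order of differentiation. We denote by $|\nabla^ng|$ the norm of $\nabla^ng$ as an $n$-linear map on Euclidean space.

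\subsection{Local existence}
Data satisfying \eqref{H} have a unique local solution, which belongs to the same class with a smaller radius, see \cite[Lemma 2.1]{BMM} and \cite{VR}. We let $[0,T_{\max})$ be the maximal interval such that $F$ and all its spatial derivatives are continuous and bounded on compact subintervals. The characteristic flow $\Phi_t=(X,V)$ preserves measure, and $f(t)=f_0\circ\Phi_t^{-1}$. Put
\[
Q(t):=\sup\{|V(\tau,x,v)-v|:\ \tau\leq t,\ (x,v)\in\Omega\times\R^d\}.
\]
Since $\|F\|_\infty\leq C\|\rho\|_1^{1/d}\|\rho\|_\infty^{1-1/d}$ and $\|\rho\|_\infty\leq C(1+a)$, we have
\begin{equation}\label{Qbound}
Q(t)\leq CP(t),\qquad Q(t)\leq Ct\varrho(t)^{1-1/d}.
\end{equation}

If $T_{\max}<\infty$, then $\|f(t)\|_{\lambda,0,M}$ is unbounded on $[0,T_{\max})$ for every $\lambda>0$. Otherwise all derivatives of $F$ would be bounded, so $f$ would extend to $t=T_{\max}$. By Fatou's lemma $f(T_{\max})$ would satisfy \eqref{H}, and the solution could be continued.

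\subsection{Gevrey spaces}
Fix $\lambda_1\in(0,\lambda_0)$ and $h>0$ with $s\lambda_1<h^{-s}<s\lambda_0$. We define the \emph{envelope} of the data by
\[
w:=|f_0|+\sum_{n\geq1}\frac{n^2|\nabla^nf_0|}{n!^{1/s}h^n},\qquad w_t:=w\circ\Phi_t^{-1}.
\]

\begin{lemma}\label{envelope}
We have
\[
\|\jp{v}^Mw_t\|_2\leq C(1+Q(t))^M,\qquad \sup_x\int w_t(x,v)\,dv\leq C(1+Q(t))^d .
\]
In particular $\|\rho(t)\|_\infty\leq C(1+Q(t))^d$.
\end{lemma}
\begin{proof}
Let $h_0=(s\lambda_0)^{-1/s}<h$. Maximising in $|\xi|$ gives $|\xi|^ne^{-\lambda_0|\xi|^s}\leq n!^{1/s}h_0^n$. We apply Plancherel's theorem with the Hilbert-Schmidt norm of $\nabla^n$, which dominates the multilinear norm, and commute $v^\alpha$ with $\nabla^n$. This gives
\[
\|\jp{v}^M\nabla^nf_0\|_2\leq C(1+n)^Mn!^{1/s}h_0^n .
\]
Hence $\jp{v}^Mw\in L^2$, and the first bound follows because $\Phi_t$ preserves measure.

Let $w_*(v):=\sup\{w(x,v'):x\in\Omega,\ |v'-v|\leq1\}$. Apply the Sobolev embedding of $H^{d+1}$ into $L^\infty$, on balls of fixed size, to each $\nabla^nf_0$. This costs only a polynomial in $n$, so $\jp{v}^Mw_*\in L^2(\R^d)$. As $M>d/2$, we get $w_*\in L^1$. Cover the ball of radius $Q(t)$ by at most $C(1+Q(t))^d$ unit balls with centres $b_j$. Then $w_t(x,v)\leq\sum_jw_*(v+b_j)$, which proves the second bound.
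\end{proof}

The next lemma returns to Fourier norms without losing a constant factor in the radius.

\begin{lemma}\label{fourier}
Let $H\geq1$ and $b\geq0$. Suppose that $|\nabla^ng|\leq(1+n)^bn!^{1/s}(hH)^nW$ pointwise for all $n\geq0$. Then
\[
\|g\|_{\lambda,\sigma,M}\leq C_b\,\lambda^{-\sigma/s}\|\jp{v}^MW\|_2\qquad\text{for }0<\lambda\leq\lambda_1H^{-s}.
\]
\end{lemma}
\begin{proof}
The mean of $|e\cdot\xi|^{2n}$ over $e\in\mathbb S^{2d-1}$ is at least $c(1+n)^{-d}|\xi|^{2n}$. Applying the Leibniz rule to $(e\cdot\nabla)^n(v^\alpha g)$ and averaging in $e$, we obtain
\[
\||D|^n(v^\alpha g)\|_2\leq C(1+n)^{b+M+d}n!^{1/s}(hH)^n\|\jp{v}^MW\|_2,\qquad|\alpha|\leq M .
\]
Choose $\theta>1$ with $\theta^2s\lambda_1h^s<1$. Since $e^x\leq C\sup_n(\theta x)^n/n!$ for $x\geq0$,
\[
\jp{\xi}^\sigma e^{\lambda\jp{\xi}^s}\leq C\lambda^{-\sigma/s}e^{\theta\lambda|\xi|^s}\leq C\lambda^{-\sigma/s}\sum_{n\geq0}\frac{(\theta^2s\lambda)^{n/s}|\xi|^n}{n!^{1/s}} .
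\]
The resulting series converges, since $(\theta^2s\lambda)^{1/s}hH\leq(\theta^2s\lambda_1h^s)^{1/s}<1$.
\end{proof}

\subsection{Toolbox}
We use the classical logarithmic estimate for the force in the following form.

\begin{lemma}\label{elliptic}
For $i\geq1$ and $0<\ell\leq1$,
\[
\|\nabla^{i+1}F\|_\infty\leq C_d\Big(\ell\|\nabla^{i+1}\rho\|_\infty+\big(1+\log\tfrac1\ell\big)\|\nabla^i\rho\|_\infty+\|\nabla^{i-1}\rho\|_\infty\Big).
\]
The same holds for $i=0$, with $\|\rho\|_1$ as the last term.
\end{lemma}
\begin{proof}
Let $\chi$ be a cutoff equal to one near the origin. Splitting the singular integral at distance $\ell$ gives
\[
\|\nabla^2(\chi G)*g\|_\infty\leq C_d\big(\ell\|\nabla g\|_\infty+(1+\log\tfrac1\ell)\|g\|_\infty\big).
\]
Apply this to directional derivatives of $\rho$ of order $i$. For the remaining part, use $\nabla^3((1-\chi)G)\in L^1$ if $i\geq1$, and $\nabla^2((1-\chi)G)\in L^\infty$ if $i=0$.
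\end{proof}

\section{Growth of derivatives in adapted norms}\label{growth}
Fix $T<T_{\max}$. Along a characteristic $Z(t)=(X(t),V(t))$, a tangent vector $\zeta=(y,u)$ evolves by
\begin{equation}\label{lin}
\dot y=u,\qquad\dot u=\nabla F(t,X(t))\,y .
\end{equation}

\begin{definition}[Adapted norms]
A family of norms $|\cdot|_{t,z}$ on $\R^{2d}$, indexed by $t\in[0,T]$ and $z\in\Omega\times\R^d$, is \emph{adapted with bound $\cL$} if the following hold.
\begin{enumerate}
\item[(N1)] The function $t\mapsto|\zeta(t)|_{t,Z(t)}$ is nondecreasing for all solutions of \eqref{lin}, and $|\zeta|_{0,z}\geq|\zeta|$.
\item[(N2)] There is a function $q(t)\geq1$ such that
\[
|(y,0)|_{t,z}=q(t)|y|\leq|(y,u)|_{t,z},\qquad|(0,u)|_{t,z}\leq(1+T)q(t)|u| .
\]
\item[(N3)] $|\zeta|_{t,z}\leq\cL|\zeta|$.
\end{enumerate}
\end{definition}

Condition (N2) accounts for the nonlocal coupling. It allows spatial derivatives to pass between different particles, through $\rho$ and $F$, without losing a constant factor per derivative.

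For an integer $N\geq0$ we set
\begin{gather*}
\gamma:=\frac1s-1,\qquad\nu_N:=\frac{1+\gamma\log(1+N)}{(1+N)^\gamma},\\
J:=(1+T)(1+Q(T))^d(1+\log\cL).
\end{gather*}
Note that $\nu_0=1$, and that $\nu_N\to0$ as $N\to\infty$ if $s<1$.

\begin{proposition}\label{key}
There is a constant $C_1$, independent of $T$ and $N$, with the following property. Suppose that there is an adapted family with bound $\cL$ on $[0,T]$, and let $\Theta(t):=(1+C_1\nu_NJt)^2$. Then
\begin{equation}\label{key1}
\|f(T)\|_{\lambda,\sigma,M}\leq C_N(1+Q(T))^M\lambda^{-\sigma/s}\qquad\text{for }0<\lambda\leq\lambda_1(\cL\,\Theta(T))^{-s}.
\end{equation}
Moreover, $\|\nabla\rho(t)\|_\infty\leq C(1+Q(T))^d\cL$ for $t\leq T$.
\end{proposition}

\begin{proof}
For $n\geq1$ define
\[
\mu_n:=\prod_{j=2}^n(j+N)^\gamma,\qquad m_n:=\frac{n!\,\mu_nh^n}{n^2}.
\]
We have $n!^\gamma\leq\mu_n\leq(1+n)^{\gamma N}n!^\gamma$. In particular $|\nabla^nf_0|\leq m_nw$. If $i+k=n$, then $\mu_i\mu_k\leq\mu_{n-1}\leq(1+N)^{-\gamma}\mu_n$. Therefore
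\begin{equation}\label{comb}
\sum_{i=1}^{n-1}\binom nim_im_{n-i}\leq C(1+N)^{-\gamma}m_n .
\end{equation}
Let $\|\cdot\|_{t,z}$ denote the multilinear norm induced by $|\cdot|_{t,z}$. We prove by induction that
\begin{equation}\label{ind}
\|\nabla^nf(t,z)\|_{t,z}\leq m_n\Theta(t)^{n-1}w_t(z),\qquad n\geq1,\quad t\leq T .
\end{equation}

Let $\zeta_j=(y_j,u_j)$, $1\leq j\leq n$, solve \eqref{lin} along one characteristic. Differentiate \eqref{vp} $n$ times. The terms in which exactly one derivative falls on $(v,F)$ cancel against $\dot\zeta_j$, and we obtain
\begin{equation}\label{evol}
\frac d{dt}\nabla^nf[\zeta_1,\dots,\zeta_n]=-\sum_{\substack{I\subset\{1,\dots,n\}\\|I|\geq2}}\nabla^{n-|I|+1}f\big[(0,\nabla^{|I|}F[y_I]),\zeta_{I^c}\big].
\end{equation}
Suppose that $|\zeta_j|_{t,Z(t)}\leq1$ at a given time $t$. By (N1) the same is true at earlier times, and $|\zeta_j(0)|\leq1$. By (N2) we have $|y_j|\leq1/q$ on $[0,t]$. The weight $w_t$ is constant along $Z$. For $n=1$ the sum in \eqref{evol} is empty, so \eqref{ind} holds.

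Let $n\geq2$, and assume \eqref{ind} for the orders $1,\dots,n-1$. Let $U\geq1$ be the least constant such that \eqref{ind} holds at order $n$ with an additional factor $U$. It is finite by the chain rule, because the derivatives of $\Phi_t^{-1}$ are bounded on $[0,T]$. Put $R:=(1+Q(T))^d$. By (N2) and Lemma \ref{envelope},
\begin{equation}\label{rhok}
\|\rho\|_\infty\leq CR,\qquad\|\nabla^k\rho\|_\infty\leq CURq^km_k\Theta^{k-1}\quad(1\leq k\leq n).
\end{equation}

\begin{claim}\label{force}
For $1\leq i\leq n-1$,
\[
\|\nabla^{i+1}F\|_\infty\leq CU(i+1)R(1+\log\cL)\big(1+\gamma\log(1+N)\big)\,q^im_i\Theta^{i-1/2}.
\]
\end{claim}
\begin{proof}
Use Lemma \ref{elliptic} with $\ell^{-1}=q\Theta(i+1)(i+1+N)^\gamma$. We have
\[
m_{i+1}\leq h(i+1)(i+1+N)^\gamma m_i,\qquad m_{i-1}\leq 2m_i/h\ \ (i\geq2),\qquad m_1=h .
\]
By \eqref{rhok}, each of $\ell\|\nabla^{i+1}\rho\|_\infty$, $\|\nabla^i\rho\|_\infty$ and $\|\nabla^{i-1}\rho\|_\infty$ is then at most $CURq^im_i\Theta^{i-1}$. Finally, $q\leq\cL$ and $1+\log\Theta\leq2\Theta^{1/2}$, so
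\[
1+\log\tfrac1\ell\leq C(i+1)(1+\log\cL)\big(1+\gamma\log(1+N)\big)\Theta^{1/2}.\qedhere
\]
\end{proof}

A term of \eqref{evol} with $|I|=i+1$ contains $n-i\leq n-1$ derivatives of $f$. By (N2) and the induction hypothesis, it is bounded by
\[
(1+T)q^{-i}\|\nabla^{i+1}F\|_\infty\,m_{n-i}\Theta^{n-i-1}w_t .
\]
There are $\binom n{i+1}$ such terms, and $(i+1)\binom n{i+1}\leq n\binom ni$. By Claim \ref{force} and \eqref{comb}, the right hand side of \eqref{evol} is therefore at most
\[
C_0U\nu_NJ\,n\,m_n\Theta^{n-3/2}w_t=\frac{C_0}{2C_1}U\,n\,m_n\Theta^{n-2}\dot\Theta\,w_t ,
\]
where $C_0$ is independent of $n$, $N$, $T$ and $C_1$. Take $C_1=2C_0$ and integrate in time. Since $n/(n-1)\leq2$, we get
\[
\|\nabla^nf(t,z)\|_{t,z}\leq m_n\Big(1+\frac U2(\Theta^{n-1}-1)\Big)w_t\leq\max\Big(1,\frac U2\Big)m_n\Theta^{n-1}w_t .
\]
Thus $U\leq\max(1,U/2)$, that is, $U=1$. This proves \eqref{ind}.

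By (N3), $|\nabla^nf(T)|\leq(1+n)^{\gamma N}n!^{1/s}(h\cL\Theta(T))^nw_T$ for all $n\geq0$. Lemmas \ref{envelope} and \ref{fourier} give \eqref{key1}. The bound for $\nabla\rho$ follows from \eqref{ind} with $n=1$.
\end{proof}

\section{Proof of Theorem \ref{main}: Propagation of Gevrey regularity}\label{secmain}
\subsection{Choice of the norms}
The entries of the matrix $S(t)$ in \eqref{hill} are nonnegative and nondecreasing. For a unit vector $e\in[0,\infty)^2$, write $S(t)e=(q_e,p_e)$, so that $\dot q_e=ap_e$ and $\dot p_e=q_e$. Define
\[
|(y,u)|_t:=\sup_e\big(q_e(t)|y|+p_e(t)|u|\big).
\]

\begin{claim}\label{hillnorm}
This family is adapted on $[0,T]$ with bound $L(T)$.
\end{claim}
\begin{proof}
Along \eqref{lin} we have, almost everywhere,
\[
\frac d{dt}\big(q_e|y|+p_e|u|\big)\geq ap_e|y|-q_e|u|+q_e|u|-ap_e|y|=0 .
\]
At $t=0$ the norm is Euclidean, so (N1) holds. Condition (N2) holds with $q=\sup_eq_e\geq1$, because $p_e(t)\leq1+tq_e(t)$. Condition (N3) follows from the Cauchy-Schwarz inequality.
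\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{key} with the norms of Claim \ref{hillnorm}. We have $\log L\leq P$. Together with \eqref{Qbound}, this gives $JT\leq CP(1+P)^{d+2}$, where $P=P(T)$. For $N=0$ we obtain $\Theta(T)\leq(1+CP)^{2d+6}$, which proves \eqref{main1}. The continuation criterion follows from \eqref{main1} and Section \ref{prelim}.

If $s<1$, fix $T$ and let $N\to\infty$. Then $\Theta(T)\to1$, so $\lambda_*(T)\geq\lambda_1L(T)^{-s}$. Letting $\lambda_1\to\lambda_0$ proves \eqref{main2}.

It remains to prove \eqref{main3}. If $\dot q=ap$ and $\dot p=q$, then for every $\kappa>0$
\[
\frac d{dt}(q^2+\kappa^2p^2)=2(a+\kappa^2)pq\leq\Big(\kappa+\frac a\kappa\Big)(q^2+\kappa^2p^2).
\]
Hence $L(t)\leq\max(\kappa,\kappa^{-1})\exp\frac12(\kappa t+\cA/\kappa)$. If $t\cA\geq1$, take $\kappa=\sqrt{\cA/t}$. If $t\cA<1$, take the point of $[\cA,1/t]$ closest to $1$. In both cases $\max(\kappa,\kappa^{-1})\leq1+P$, and the exponent is at most $1+\sqrt{t\cA}$.
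\end{proof}

\section{Global existence of Gevrey solutions}\label{secglobal}
\subsection{The force gradient along characteristics}
In low dimension, $\nabla F$ is better behaved after integration along a characteristic than it is pointwise.

\begin{lemma}\label{normal}
Let $d\leq2$ and $T<T_{\max}$. Set $K=C$ if $d=1$ and $K=C\varrho(T)^{1/2}$ if $d=2$, where $C\geq1$ is a suitable constant depending only on $\|f_0\|_1$ and $\|f_0\|_\infty$. There are matrix fields $A(t,z)$ and $B(t,z)$ such that, along every characteristic and for $t\leq T$,
\[
\nabla F=\dot A+B,\qquad|A|\leq K,\qquad|B|\leq K^2 .
\]
\end{lemma}
\begin{proof}
Let $G_\delta$ be a mollification of $G$ at a scale $\delta\leq1$ so small that $\nabla F$ and $\pm\nabla^2G_\delta*\rho$ differ by at most $1$ on $[0,T]\times\Omega$. This difference is included in $B$. For $r\in\Omega$ and $\omega\in\R^d$, put
\[
Y(r,\omega):=\omega\otimes\nabla G_\delta+\nabla G_\delta\otimes\omega-(\omega\cdot\nabla G_\delta)I .
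\]
In dimensions one and two,
\[
\omega\cdot\nabla_rY=|\omega|^2\nabla^2G_\delta-(|\omega|^2I-\omega\otimes\omega)\Delta G_\delta ,
\]
as one checks in an orthonormal basis whose first vector is parallel to $\omega$.

If $d=1$, let $\beta=1$. If $d=2$, let $\beta=\beta_0(r)+\delta^2$, where $\beta_0$ is smooth, equals $|r|^2$ near $0$, equals $1$ for $|r|\geq1$, and is positive away from $0$. Set $\Gamma:=Y/(|\omega|^2+\beta)$. Then $\nabla^2G_\delta=\omega\cdot\nabla_r\Gamma+\Xi$, with
\[
\Xi:=\frac{(|\omega|^2I-\omega\otimes\omega)\Delta G_\delta+\beta\nabla^2G_\delta}{|\omega|^2+\beta}+\frac{(\omega\cdot\nabla\beta)Y}{(|\omega|^2+\beta)^2}.
\]
Write $r=x-x'$, $\omega=v-v'$, and define $A(t,z):=\pm\int\Gamma(r,\omega)f(t,z')\,dz'$. Differentiating along characteristics in both $z$ and $z'$ gives $\nabla F=\dot A+B$, with
\[
|B|\leq1+\int\big(|\Xi|+2\|F\|_\infty|\nabla_\omega\Gamma|\big)f(t,z')\,dz' .
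\]

If $d=1$, then $\Gamma=\omega G_\delta'/(1+\omega^2)$, $\partial_\omega\Gamma$ and $F$ are bounded. Also $\Xi=G_\delta''/(1+\omega^2)$ is bounded in $L^1$. This proves the lemma in this case.

If $d=2$, then $|\nabla^jG_\delta|\leq C(|r|+\delta)^{-j}$ for $j=1,2$, and $\|\Delta G_\delta\|_1\leq2$. Hence
\[
|\Gamma|\leq\frac{C|\omega|}{|r|(|\omega|^2+\beta)},\quad|\nabla_\omega\Gamma|\leq\frac C{|r|(|\omega|^2+\beta)},\quad|\Xi|\leq C|\Delta G_\delta|+\frac C{|\omega|^2+\beta}.
\]
We have $\int f|\omega|^{-1}dv'\leq C(\|f_0\|_\infty\|\rho\|_\infty)^{1/2}$. Using this for $|r|\leq1$ and the mass for $|r|\geq1$, we get $|A|\leq C\varrho^{1/2}$.

The function $|r|^{-1}(|\omega|^2+|r|^2)^{-1}$ is integrable on $\{|r|,|\omega|\leq1\}$, and $|\omega|^2+\beta\geq c$ outside this set. Also $\int\rho(x')|r|^{-1}dx'\leq C\varrho^{1/2}$. It follows that $\int|\nabla_\omega\Gamma|f\leq C\varrho^{1/2}$ and $\int|\Xi|f\leq C\varrho$. Since $\|F\|_\infty\leq C\varrho^{1/2}$, we conclude that $|B|\leq C\varrho$.
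\end{proof}

\begin{claim}\label{lownorm}
For $d\leq2$, the norms
\[
|(y,u)|_{t,z}:=3e^{3Kt}\max\big(K|y|,\,|u-A(t,z)y|\big)
\]
are adapted on $[0,T]$ with bound $6Ke^{3KT}$.
\end{claim}
\begin{proof}
With $\tilde u=u-Ay$, equation \eqref{lin} becomes
\[
\dot y=\tilde u+Ay,\qquad\dot{\tilde u}=(B-A^2)y-A\tilde u .
\]
So $\mathcal N=\max(K|y|,|\tilde u|)$ satisfies $|\dot{\mathcal N}|\leq3K\mathcal N$. Also $|\zeta|\leq3\mathcal N$, so (N1) holds. Since $|Ay|\leq K|y|$, condition (N2) holds with $q=3Ke^{3Kt}$. Finally, $\mathcal N\leq2K|\zeta|$ gives (N3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Write $E=E(T)$. By \eqref{Qbound}, $1+Q(T)\leq CE$. By Proposition \ref{key} with $N=0$, it suffices to find adapted norms with $\log\cL\leq CE$. For $d\leq2$ they are given by Claim \ref{lownorm}.

For $d\geq3$ we use Claim \ref{hillnorm}. Let $\Lambda:=1+\log L(T)+\log E$. Proposition \ref{key} gives $\log(1+\|\nabla\rho\|_\infty)\leq C\Lambda$ on $[0,T]$. Lemma \ref{elliptic} with $i=0$ then gives $a\leq C\varrho(T)\Lambda$ on $[0,T]$. Inserting this in \eqref{main3}, we find
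\[
\Lambda\leq C\big(1+\log E+\log\Lambda+\sqrt{E\Lambda}\big).
\]
Hence $\Lambda\leq CE$.
\end{proof}

\subsection{Growth of velocities}
In cases (2) and (3) of Theorem \ref{global}, conservation of energy bounds $\iint|v|^2f$ and $\|\rho\|_{(d+2)/d}$ uniformly in time, for either sign. This is classical, see for instance \cite{Re}. The next lemma follows the method of \cite{Pf}, \cite{S}, \cite{Pa} and \cite{CC}. We include the proof because we need an explicit rate.

\begin{lemma}\label{velocity}
If $d=3$ and $|v|^kf_0\in L^1$ with $3<k<4$, then $Q(T)\leq C_k(1+T)^{2/(4-k)}$.
\end{lemma}
\begin{proof}
Let $m:=1+\sup_{t\leq T}\iint\jp{v}^kf$, which is finite because $Q(T)$ is. From
\[
\jp{V}^k\leq C\jp{V}^2\big(\jp{v}^{k-2}+Q(T)^{k-2}\big),
\]
the energy bound and H\"older's inequality, we get $m\leq C(1+Q(T))^{k-2}$.

Let $\mathcal D(\delta)$ be the supremum of $\int_I|F(t,X(t))|\,dt$ over all characteristics and all intervals $I\subset[0,T]$ of length at most $\delta$. Suppose that $\mathcal D(\delta)\leq p$. Fix such an interval $I$ and a characteristic $(X_*,V_*)$. Write $r=x-X_*$ and $\omega=v-V_*$. We split $|F(t,X_*)|\leq C\iint f|r|^{-2}$ into three regions.

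Where $\min(|v|,|\omega|)\leq10p$, the density is at most $\min(\rho,Cp^3)$. By the $L^{5/3}$ bound, this region contributes at most $Cp^{4/3}$ at each time.

The region $|r|\leq m^{1/2}\jp{v}^{-k}$ contributes at most $Cm^{1/2}$ at each time, since $k>3$.

Consider a particle which lies in neither region at some time $t_0\in I$. Throughout $I$, the quantity $\jp{V}$ is comparable to its value at $t_1=\inf I$, and $|\omega-\omega(t_0)|\leq|\omega(t_0)|/5$. The particle makes at most $C(1+\delta|\omega(t_0)|)$ passages near the periodic copies of $X_*$. Thus, for every $b>0$, it spends a time at most $Cb(\delta+p^{-1})$ in $\{|r|\leq b\}$. The time integral of $|r|^{-2}$ over its visits to the third region is therefore at most $C(\delta+p^{-1})m^{-1/2}\jp{V(t_1)}^k$. Integrating against $f(t_1)$ and adding the three contributions,
\[
\mathcal D(\delta)\leq C\big(\delta p^{4/3}+\delta m^{1/2}+m^{1/2}p^{-1}\big).
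\]

Take $p=C_2m^{1/4}$ with $C_2$ large, and $\delta\leq cm^{-1/4}$ with $c$ small. The right hand side is then at most $p/2$. As $\mathcal D$ is continuous and $\mathcal D(0)=0$, we get $\mathcal D(cm^{-1/4})\leq p$. Summing over intervals,
\[
Q(T)\leq C(1+T)m^{1/2}\leq C(1+T)(1+Q(T))^{(k-2)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Theorem \ref{density} and the continuation principle of Section \ref{prelim}, it suffices to bound $E(t)$. There is nothing to prove for $d=1$. Recall that $\varrho\leq C(1+Q)^d$ by Lemma \ref{envelope}.

On $\T^2$, the $L^2$ bound for $\rho$ gives $\|F\|_\infty\leq C\sqrt{\log(2+\|\rho\|_\infty)}$. Hence $Q(t)\leq Ct\sqrt{\log(2+Q(t))}$, and so $E(t)\leq C(1+t)^2\sqrt{\log(2+t)}$.

For $d=3$, Lemma \ref{velocity} gives $E(t)\leq C_k(1+t)^{2+6/(4-k)}$, and we may take $k$ arbitrarily close to $3$.
\end{proof}

\section{Proof of Theorem \ref{optimal}: Optimality}\label{secopt}
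Let $\mathcal X$ be the Banach space of series
\[
g(x_1,v_1)=\sum_\xi c_\xi\cos\big(\xi\cdot(x_1,v_1)\big),\qquad\|g\|_{\mathcal X}:=\sum_\xi|c_\xi|e^{\lambda_0|\xi|^s},
\]
where $\xi$ ranges over $\Z^2$ modulo sign. Let $\cB$ be its closed ball of radius $\delta<1$ centred at $0$. We consider data
\begin{equation}\label{family}
f_0^g:=\mu_0(1+\theta g),\qquad g\in\cB,
\end{equation}
where $\theta=\sin v_2$ in case (1) and $\theta=1$ in case (2). The profile $\mu_0$ will be positive and satisfy \eqref{H}. Then so does $f_0^g$, because $\jp{\xi+\xi'}^s\leq\jp{\xi}^s+|\xi'|^s$.

In both cases the $(x_1,v_1)$ components of the flow will form an area preserving planar flow $\varphi_t^g$. We first arrange that
\begin{equation}\label{stretch}
\|D(\varphi^g_t)^{-1}\|_\infty=\|D\varphi^g_t\|_\infty\geq\ell(t)\qquad\text{for all }g\in\cB,\ t\geq0,
\end{equation}
with $\ell=L$ in case (1) and $\ell(t)=e^{3t/8}/\sqrt2$ in case (2). We then convert this stretching into a loss of radius.

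\subsection{Stretching in case (1)}
The function $n(\phi):=\int_\R e^{-(v^2/2+\phi)^2}dv$ is analytic and positive, and it tends to zero at $\pm\infty$. For either sign, $\pm n'$ therefore increases to a positive value on some interval. So there is $\phi_0$ such that $j:=\pm(n-n(\phi_0))$ satisfies $j'(\phi_0)>0$ and $j''(\phi_0)>0$.

Take a small nonconstant periodic solution of $\phi''=-c\,j(\phi)$ around $\phi_0$, with $c>0$ chosen so that its period is $2\pi$. Let $\mathcal M$ be the standard Gaussian density in $(v_2,\dots,v_d)$, and set
\[
\mu_0:=c\,e^{-(v_1^2/2+\phi(x_1))^2}\mathcal M .
\]
Its density is $cn(\phi)$, whose mean is $cn(\phi_0)$ by the equation for $\phi$. Thus $\mu_0$ is a steady state with force $F=(-\phi'(x_1),0,\dots,0)$. It is holomorphic and rapidly decreasing in a strip, so it satisfies \eqref{H} for small $\lambda_0$.

Let $\varphi_t$ be the planar flow of $(v_1,-\phi')$. Since $\int\mathcal M\sin v_2=0$, the function $\mu_0(1+\theta\,g\circ\varphi_t^{-1})$ has the same density as $\mu_0$. It is therefore the solution with data \eqref{family}.

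Let $\phi_-<\phi_+$ be the extreme values of $\phi$. On $[\phi_-,\phi_+]$ the function $j$ is increasing and convex, and its integral is zero. Hence
\[
\tfrac12j(\phi_+)^2=\int_{\phi_0}^{\phi_+}jj'\geq j'(\phi_0)\int_{\phi_0}^{\phi_+}j=j'(\phi_0)\int_{\phi_-}^{\phi_0}|j|\geq\int_{\phi_-}^{\phi_0}|j|j'=\tfrac12j(\phi_-)^2 .
\]
So $a\equiv\kappa^2:=cj(\phi_+)$, and $-\phi''(x_*)=\kappa^2$ at a maximum point $x_*$ of $\phi$. At the fixed point $(x_*,0)$, the matrix $D\varphi_t$ is the transpose of $S(t)$. This proves \eqref{stretch} with $\ell=L$. The eigenvalues of $S(t)$ are $e^{\pm\kappa t}$, so $L(t)\geq e^{\kappa t}$.

\subsection{Stretching in case (2)}
We normalise $G(x)=|x|/2-x^2/(4\pi)$ on $[-\pi,\pi]$. Then $G\geq|x|/4$, and the conserved energy is
\[
\cE(f)=\frac12\iint v^2f+\frac12\int\rho\,(G*\rho).
\]
We call $f$ even if $f(-x,-v)=f(x,v)$. Let $\cK$ be the set of even functions of mass $2\pi$ with $0\leq f\leq K_0$, and let $e_0:=\inf_\cK\cE$. Concentrating the mass at the origin shows that $e_0\to0$ as $K_0\to\infty$. We fix $K_0\geq4\pi$ so large that $2e_0$ is below the threshold in the following claim.

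\begin{claim}\label{confine}
If $f\in\cK$ and $\cE(f)$ is below an absolute constant, then $\int|x-x_0|\rho\leq C\cE(f)$ for exactly one $x_0\in\{0,\pi\}$, with $C$ absolute. If $x_0=0$, then
\[
m(f):=\int_{|x-\pi|\leq1}\rho\,dx\leq\cE(f)-e_0 .
\]
\end{claim}
\begin{proof}
Some point $\bar x$ satisfies $(G*\rho)(\bar x)\leq\cE/\pi$, and so $\int|x-\bar x|\rho\leq4\cE/\pi$. By evenness the same holds for $-\bar x$. Hence $\bar x$ is within $C\cE$ of $0$ or $\pi$, which gives the first assertion.

Let $x_0=0$. Then $|G*\rho-2\pi G|\leq C\cE$. So $v^2/2+G*\rho$ is at least $3$ on $\{|x-\pi|\leq1\}$, and at most $2$ on the box $\Sigma=\{|x|\leq1/4,\ |v|\leq1\}$. The box has area one, so $\iint_\Sigma(K_0-f)\geq2\pi$. Thus, for a suitable $\vartheta\in[0,1]$,
\[
\tilde f:=f\mathbf 1_{|x-\pi|>1}+\vartheta(K_0-f)\mathbf 1_\Sigma\in\cK .
\]
The nonzero Fourier modes of $G$ are negative. Therefore
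\[
e_0\leq\cE(\tilde f)\leq\cE(f)+\iint\big(v^2/2+G*\rho\big)(\tilde f-f)\leq\cE(f)-m(f).\qedhere
\]
\end{proof}

Let $m_0\in(0,e_0]$ be small, to be fixed below. Take an almost minimiser of $\cE$ in $\cK$ with $x_0=0$. Truncate it in $v$, restore its mass by a dilation in $v$, and apply the heat flow for a short time. This yields a positive entire $\mu_0\in\cK$ with Gaussian decay, $x_0=0$, $\sup\mu_0<K_0$ and $\cE(\mu_0)<e_0+m_0$. It satisfies \eqref{H} for any $\lambda_0$.

Let $\delta$ be small and $g\in\cB$. The solution $f=f^g$ is global by Theorem \ref{global}, and it is even. After multiplication by a constant close to $1$, it belongs to $\cK$ and has energy below $e_0+m_0$ at all times. By continuity, $x_0$ remains $0$. Hence $m(f(t))\leq2m_0$ for all $t$.

For $\eta\in(0,1)$, put
\[
A(t):=\iint\tfrac12\operatorname{sgn}(x-\pi)\,(1-|x-\pi|)_+\,\frac v{\eta^2+v^2}\,f\,dx\,dv .
\]
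Then $|A|\leq Cm_0/\eta$. Using \eqref{vp}, the boundedness of $F$ and $f\leq K_0$, we get
\[
\dot A=\int\frac{v^2f(t,\pi,v)}{\eta^2+v^2}\,dv+O(m_0\eta^{-2})=\rho(t,\pi)+O(\eta K_0+m_0\eta^{-2}).
\]
Now $\partial_xF=\bar\rho-\rho$, where the mean density $\bar\rho$ is close to $1$. Choosing first $\eta$ and then $m_0$ small, we obtain
\[
\partial_xF(t,\pi)\geq\tfrac12-\dot A,\qquad|A|\leq\tfrac18 .
\]
By evenness, $(\pi,0)$ is a fixed point of the flow. Let $\ddot y=\partial_xF(t,\pi)y$ with $y(0)=\dot y(0)=1$. While $y>0$, the function $b=\dot y/y+A$ satisfies $\dot b\geq\frac12-(b-A)^2$. The right hand side is positive when $b=\frac12$, so $b\geq\frac12$ persists. Thus $\dot y/y\geq3/8$ for all times, and \eqref{stretch} follows.

\subsection{From stretching to loss of radius}
\begin{claim}\label{baire}
In both cases, let $t\geq0$, $\lambda>\lambda_0\ell(t)^{-s}$ and $m>0$. Then
\[
\mathcal Z:=\{g\in\cB:\|e^{\lambda|D|^s}f^g(t)\|_2\leq m\}
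\]
is closed and has empty interior.
\end{claim}
\begin{proof}
Let $g,\tilde g\in\cB$ and $u=f^{\tilde g}-f^g$. Let $\Phi$ be the flow of $f^g$, and let $F[u]$ be the force generated by $u$. Then
\begin{equation}\label{duhamel}
u(t)=u(0)\circ\Phi_t^{-1}-\int_0^t\big(F[u]\cdot\nabla_vf^{\tilde g}\big)(\tau)\circ\Phi_\tau\circ\Phi_t^{-1}\,d\tau .
\end{equation}
In case (1), $F[u]=0$. In case (2), $\|F[u]\|_\infty\leq\|u\|_1$. Moreover, Claim \ref{lownorm} bounds the derivative of the inverse flow, and hence $\nabla_vf^{\tilde g}$ in $L^1\cap L^2$, uniformly for $\tau\leq t$ and $\tilde g\in\cB$. By Gronwall's lemma, $g\mapsto f^g(t)$ is continuous into $L^1$. So $\mathcal Z$ is closed, by Fatou's lemma.

Suppose that $\mathcal Z$ contains a ball of $\mathcal X$ centred at $g$. Choose $\ell'<\ell(t)$ with $\lambda(\ell')^s>\lambda_0$. By \eqref{stretch} and the density of rational directions, there is $\xi\in\Z^2$ such that the phase $\psi:=\xi\cdot(\varphi^g_t)^{-1}$ satisfies $|\nabla\psi|>\ell'|\xi|$ on an open set. Let $b:=(\mu_0\theta)\circ\Phi_t^{-1}$. Choose a smooth cutoff $\chi\geq0$, compactly supported in a small ball in this set, with $\int\chi b^2>0$. For integers $N\to\infty$ and a small fixed $c>0$, put
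\[
\tilde g:=g+\varepsilon_N\cos\big(N\xi\cdot(x_1,v_1)\big)\in\mathcal Z,\qquad\varepsilon_N:=ce^{-\lambda_0|N\xi|^s}.
\]
We assert that
\begin{equation}\label{wkb}
u(t)/\varepsilon_N=b\cos(N\psi)+o(1)\qquad\text{in }L^2 .
\end{equation}
In case (1) there is no error term. In case (2), the functions $z\mapsto G'(x-X(\tau,z))\mu_0(z)$, for $x\in\T$ and $\tau\leq t$, form a compact subset of $L^1$. By the Riemann-Lebesgue lemma, the force generated by $u(0)\circ\Phi_\tau^{-1}$ is thus $o(\varepsilon_N)$, uniformly in $(\tau,x)$. By \eqref{duhamel} and Gronwall's lemma the same holds for $F[u]$, and \eqref{wkb} follows.

Test \eqref{wkb} against $\chi be^{iN\psi}$. The pairing tends to $\frac12\int\chi b^2>0$. By nonstationary phase, the part of the test function with frequencies at most $\ell'N|\xi|$ tends to zero in $L^2$. Hence, for large $N$,
\[
\varepsilon_N\leq C\big\|\mathbf 1_{|D|>\ell'N|\xi|}\,u(t)\big\|_2\leq2Cm\,e^{-\lambda(\ell')^s|N\xi|^s}.
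\]
This contradicts $\lambda(\ell')^s>\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
By Baire's theorem, some $g\in\cB$ lies outside all the sets of Claim \ref{baire} with $t,\lambda,m$ rational. The corresponding solution satisfies $\lambda_*(t)\leq\lambda_0\ell(t)^{-s}$ at all rational times. Suppose that this inequality fails at a time $t_0$. Apply \eqref{main1} with initial time $t_0$. Since $L\to1$ and $P\to0$ over short intervals, and $\ell$ is continuous, the inequality also fails at all times slightly larger than $t_0$. This is a contradiction.
\end{proof}

\end{document}
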